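# The optimal linear rate of two-operator splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giselsson proved tight linear rates for Douglas–Rachford splitting applied to $0\in Ax+Bx$ under three sets of assumptions. There and in later work, "tight" means that the analysis of a given iteration cannot be improved. We determine the best rate achievable by any algorithm. Each operator may satisfy an arbitrary family of incremental quadratic inequalities, such as strong monotonicity, cocoercivity and Lipschitz continuity. We define an explicit number $\rho$ and prove that the minimax relative error after $N$ calls to each operator is exactly $\rho^N$. The minimum is over all adaptive randomized algorithms that use resolvents and forward evaluations. A Peaceman–Rachford iteration with two step sizes attains it. We give $\rho$ and the optimal steps in closed form for every combination of the three standard assumptions on both operators.

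## 1. Introduction

Let $A,B$ be maximally monotone operators on a real Hilbert space, and write $J_A=(I+A)^{-1}$. For $\gamma,\delta>0$ and $\alpha\in\mathbb R$, consider the iteration

$$
z^{k+1}=Tz^k,\qquad T=(1-\alpha)I+\alpha S_BS_A, \tag{1}
$$

$$
S_A=(1+\tfrac\delta\gamma)J_{\gamma A}-\tfrac\delta\gamma I,\qquad
S_B=(1+\tfrac\gamma\delta)J_{\delta B}-\tfrac\gamma\delta I .
$$

The case $\gamma=\delta$ is classical relaxed Douglas–Rachford splitting (DRS) [11]. The version with two step sizes appears in [4, 5, 6].

### Best previous results

Let $\mu$ be a strong monotonicity constant and let $\kappa=L/\mu$.

* Giselsson [7] analysed classical DRS in three settings. If one operator is $\mu$-strongly monotone and $L$-Lipschitz, his optimized rate is $\sqrt{(\kappa-1)/(\kappa+1)}$ (Theorem 6.5). If it is $\mu$-strongly monotone and $1/L$-cocoercive, the rate is $\sqrt{(\sqrt\kappa-1)/(\sqrt\kappa+1)}$ (Theorem 7.4). If one operator is $\mu$-strongly monotone and the other is $1/L$-cocoercive, it is $\sqrt\kappa/(\sqrt\kappa+1)$ (Theorem 5.6).

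* Moursi and Vandenberghe [12] treated a strongly monotone operator plus a monotone Lipschitz one. Ryu, Taylor, Bergeling and Giselsson [17] found the exact contraction factor of classical DRS in that setting and in Giselsson's third one. They select optimal parameters numerically.

* Briceño-Arias and Roldán [4], extending [8], found a tight optimized rate for a two-step-size method when both operators are subdifferentials.

* Briceño-Arias, Roldán and Taylor [5] optimized (1) with $\alpha=1$ when $A$ is $\mu$-strongly monotone and $\beta_A$-cocoercive and $B$ is $\beta_B$-cocoercive. Their rate is

$$
\frac{g}{e+\sqrt{e^2+g^2}},\quad\text{where}\quad
g^2=\hat\beta(\tfrac1\mu-\hat\beta),\quad e=\hat\beta+\beta_B,\quad
\hat\beta=\max\Big\{\beta_A,\frac{\beta_B}{1+2\mu\beta_B}\Big\}. \tag{2}
$$

All these tightness results concern iteration (1). They leave open whether momentum, varying steps, quasi-Newton updates or randomization can give a better rate.

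Some lower bounds for general algorithms are known. Bounds of order $\sqrt\kappa\log(1/\varepsilon)$ hold for sums of smooth strongly convex functions with proximal access [1, 18]. Park and Ryu [14] found the exact complexity of reducing the residual of a single contraction or resolvent. To my knowledge, the minimax rate for two monotone operators was not known in any of Giselsson's settings.

### What is new

1. **An exact lower bound for all algorithms** (Theorem 2, the main result). It shows that the rates of [7, Theorems 6.5 and 7.4], [4] and [5] cannot be improved by any method.
2. **The optimal rate and the unique optimal parameters for arbitrary quadratic assumptions** (Theorem 1). This includes an exact criterion for when classical DRS is optimal.
3. **A closed form for the full six-parameter family** (Theorem 3). In the setting of [12], for example, the resulting rate is strictly better than the exact DRS factor of [17] for every tuning of DRS.

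## 2. Results

### Operator classes

An *increment* of an operator is a difference $(x,u)$ of two points of its graph. A *quadratic class* consists of all maximally monotone operators whose increments satisfy

$$
\lambda_0\|x\|^2+\lambda_1\langle x,u\rangle+\lambda_2\|u\|^2\ge0 \tag{3}
$$

for every $(\lambda_0,\lambda_1,\lambda_2)$ in a given set. We always include $(0,1,0)$ in this set. The standard examples are:

* $\mu$-strong monotonicity, $\langle x,u\rangle\ge\mu\|x\|^2$;
* $\beta$-cocoercivity, $\langle x,u\rangle\ge\beta\|u\|^2$;
* $L$-Lipschitz continuity, $\|u\|^2\le L^2\|x\|^2$.

The *region* of the class is

$$
\Omega=\{a\in\mathbb C:\ \operatorname{Im}a>0,\ \ \lambda_0+\lambda_1\operatorname{Re}a+\lambda_2|a|^2\ge0\text{ for all the given triples}\}.
$$

This is the part of its scaled relative graph [16] above the real axis. For $a\in\Omega$, multiplication by $a$ or by $\bar a$ on $\mathbb C\cong\mathbb R^2$ belongs to the class.

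Fix quadratic classes $\mathcal A,\mathcal B$ with regions $\Omega_A,\Omega_B$.

**Standing assumption.** At least one class is $\mu$-strongly monotone for some $\mu>0$. At least one class is $L$-Lipschitz for some $L<\infty$. Both regions are nonempty, which excludes degenerate classes such as $\mu=L$.

Define

$$
\boxed{\ \chi=\max_{a\in\Omega_A,\ b\in\Omega_B}\frac{|a+b|}{|a+\bar b|},\qquad \rho=\frac{\chi-1}{\chi+1}.\ } \tag{4}
$$

Section 3 shows that the maximum is attained and that $0<\rho<1$. For a maximizer $(a_*,b_*)$, put

$$
c=\frac{|a_*|^2-|b_*|^2}{2\operatorname{Re}(a_*+b_*)},\qquad R=|a_*-c|,\qquad
\gamma_*=\frac1{R-c},\qquad \delta_*=\frac1{R+c}. \tag{5}
$$

For given $\gamma,\delta>0$, write

$$
\varphi(a)=\frac{1-\delta a}{1+\gamma a},\qquad \psi(b)=\frac{1-\gamma b}{1+\delta b},\qquad m(a,b)=1-\alpha+\alpha\varphi(a)\psi(b).
$$

**Theorem 1 (the optimal iteration).**

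**(a)** The steps $\gamma_*,\delta_*$ are positive. For all $A\in\mathcal A$ and $B\in\mathcal B$, there is a unique pair $(x^*,u^*)$ with $u^*\in Ax^*$ and $-u^*\in Bx^*$. With parameters $(\gamma_*,\delta_*,1)$, the map $T$ is a $\rho$-contraction with fixed point $x^*+\gamma_*u^*$.

**(b)** For arbitrary parameters and every $k\ge1$, the supremum over the two classes of the Lipschitz constant of $T^k$ is $\Lambda^k$, where

$$
\Lambda(\gamma,\delta,\alpha)=\sup_{a\in\Omega_A,\ b\in\Omega_B}\max\{|m(a,b)|,\ |m(a,\bar b)|\}.
$$

**(c)** We have $\Lambda(\gamma,\delta,\alpha)>\rho$ unless $(\gamma,\delta,\alpha)=(\gamma_*,\delta_*,1)$. In particular, some tuning of classical DRS attains $\rho$ if and only if $|a_*|=|b_*|$.

Part (b) is a scaled-relative-graph argument in the style of [10, 16]. We include it to cover all parameter choices, as [7] does.

### The oracle model

An algorithm knows the two classes, the dimension $d$, and a starting point $z^0\in\mathbb R^d$. In a *call* to $X\in\{A,B\}$, it chooses a point $y$ and requests one of the following:

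* $J_{tX}y$, for a step $t>0$ of its choice;
* the least-norm element of $Xy$, or a report that $Xy$ is empty.

All choices, and the output $\hat z$, are arbitrary Borel functions of the earlier answers and a random seed. There is no linear-span assumption.

For $\tau\ge0$, let $z_\tau^*=x^*+\tau u^*$. Thus $z_0^*$ is the solution, and $z_\tau^*$ for $\tau>0$ is the fixed point of DRS with step $\tau$. Let $\mathcal E_\tau(N_A,N_B)$ be the infimum of the constants $C$ for which some algorithm, making at most $N_A$ calls to $A$ and $N_B$ calls to $B$, guarantees

$$
\mathbb E\|\hat z-z_\tau^*\|\le C\|z^0-z_\tau^*\|
\quad\text{for all } d,\ z^0,\ A\in\mathcal A,\ B\in\mathcal B. \tag{6}
$$

For $0\le\mu<L\le\infty$, let $\mathcal D(\mu,L)$ be the quadratic class defined by $\langle u-\mu x,\ x-u/L\rangle\ge0$. It contains the class $\mathcal F(\mu,L)$ of subdifferentials of closed proper $\mu$-strongly convex functions that are $L$-smooth when $L<\infty$ [13, Theorem 2.1.12].

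**Theorem 2 (exact minimax rate).** Let $N=\min\{N_A,N_B\}\ge1$. Then

$$
\mathcal E_{\gamma_*}(N_A,N_B)=\rho^N .
$$

For every $\tau\ge0$,

$$
\rho^N\le\mathcal E_\tau(N_A,N_B)\le C_\tau\,\rho^N,
$$

where $C_\tau$ does not depend on $N_A$ or $N_B$. If one or both classes have the form $\mathcal D(\mu,L)$, these statements remain true after restricting them to $\mathcal F(\mu,L)$.

So extra calls to just one of the operators do not improve the rate, however many are made.

### Closed form

For $X\in\{A,B\}$, let the class of $X$ be defined by $\mu_X$-strong monotonicity, $\beta_X$-cocoercivity and $L_X$-Lipschitz continuity, where

$$
0\le\mu_X<L_X\le1/\beta_X\le\infty .
$$

The values $\mu_X=0$, $\beta_X=0$ and $L_X=\infty$ mean that the assumption is absent. Requiring $L_X\le1/\beta_X$ loses nothing, since cocoercivity implies that Lipschitz bound. The standing assumption becomes $\mu_A+\mu_B>0$ and $\min\{L_A,L_B\}<\infty$.

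Put $t_X=\min\{L_X^2,\mu_X/\beta_X\}$, with $t_X=L_X^2$ if $\beta_X=0$. Since (4) is symmetric, we may label the operators so that $t_A\ge t_B$.

**Theorem 3.** If $t_B=L_B^2$, let $w=L_B^2$. Otherwise let

$$
t_0=\min\Big\{t_A,\ 2\mu_A^2+\frac{\mu_A}{\beta_B}\Big\},\qquad
w=\min\Big\{L_B^2,\ \max\Big\{t_B,\ \frac{t_0}{1+2\mu_A\beta_B+2\beta_B^2t_0}\Big\}\Big\}.
$$

Then a maximizer in (4) is the pair of points in the upper half-plane given by

$$
|b_*|^2=w,\qquad \operatorname{Re}b_*=\max\{\mu_B,\beta_Bw\},
$$

$$
|a_*|^2=\min\{t_A,\ \mu_A^2+|b_*+\mu_A|^2\},\qquad \operatorname{Re}a_*=\mu_A .
$$

Section 6 derives the following special cases, with $\kappa=L/\mu$.

| One operator | The other | Minimax rate $\rho$ | Attained by classical DRS? |
|---|---|---|---|
| $\mu$-strongly monotone, $L$-Lipschitz | monotone | $\sqrt{\frac{\kappa-1}{\kappa+1}}$ | yes |
| $\mu$-strongly monotone, $\frac1L$-cocoercive | monotone | $\sqrt{\frac{\sqrt\kappa-1}{\sqrt\kappa+1}}$ | yes |
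| $\mu$-strongly monotone | $\frac1L$-cocoercive | $\frac{\sqrt{1+\kappa}-1}{\sqrt{1+\kappa}+1}$ | no |
| $\mu$-strongly monotone | monotone, $L$-Lipschitz | $\frac{\kappa}{1+\sqrt{1+\kappa^2}}$ | no |

## 3. Proof of Theorem 1

We use the standard facts about resolvents in [2] freely.

### The extremal pair

Let $\chi(a,b)=|a+b|/|a+\bar b|$. Then

$$
\chi(a,b)^2-1=\frac{4\operatorname{Im}a\,\operatorname{Im}b}{|a+\bar b|^2}.
$$

This function is positive on $\Omega_A\times\Omega_B$. It is continuous on the closure, because $\operatorname{Re}(a+b)\ge\mu>0$ there. It vanishes when $a$ or $b$ is real. It tends to zero at infinity, because one region is bounded. Hence the maximum is attained in $\Omega_A\times\Omega_B$, and $1<\chi<\infty$.

Maximizing $\chi(a,b)$ is equivalent to minimizing

$$
D(a,b)=\frac{\chi(a,b)^2+1}{\chi(a,b)^2-1}
=\frac{|a|^2+|b|^2+2\operatorname{Re}a\operatorname{Re}b}{2\operatorname{Im}a\operatorname{Im}b}. \tag{7}
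$$

Its minimum $D_*$ satisfies $\rho=D_*-\sqrt{D_*^2-1}$.

*Remark.* $D(a,b)$ is the hyperbolic cosine of the distance from $a$ to $-\bar b$ in the Poincaré half-plane. So $\log(1/\rho)$ is the hyperbolic distance between $\Omega_A$ and $-\overline{\Omega_B}$, where the bar denotes conjugation. The points $-1/\gamma_*$ and $1/\delta_*$ are the ends of the geodesic through a closest pair. The link between scaled relative graphs and hyperbolic geometry comes from [9, 15]. The proofs below are algebraic.

For all $\gamma,\delta>0$, the maps $\varphi$ and $\psi$ send the upper half-plane to the lower one, and

$$
1-\varphi(a)\psi(b)=\frac{(\gamma+\delta)(a+b)}{(1+\gamma a)(1+\delta b)}.
\tag{8}
$$

Consequently

$$
\chi(a,b)=\frac{|1-\varphi(a)\psi(b)|}{|1-\varphi(a)\overline{\psi(b)}|}. \tag{9}
$$

**Lemma 4.** The steps $\gamma_*,\delta_*$ are positive. With these steps, $\varphi(a_*)=-ir$ and $\psi(b_*)=-is$, where $r,s>0$ and $rs=\rho$.

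*Proof.* Write $a_*=a_1+ia_2$ and $b_*=b_1+ib_2$, and drop the stars on the steps. The definition of $c$ gives $R=|a_*-c|=|b_*+c|$. Since $a_2,b_2>0$, we get $R+c>a_1\ge0$ and $R-c>b_1\ge0$. So the steps are positive. Next,

$$
(1-\delta a_*)(1+\gamma\bar a_*)=\gamma\delta\,(R^2-|a_*-c|^2)-i(\gamma+\delta)a_2=-i(\gamma+\delta)a_2 .
$$

Thus $\varphi(a_*)=-ir$ with $r>0$. Symmetrically, $\psi(b_*)=-is$ with $s>0$.

The real and imaginary parts of $1-\delta a_*=-ir(1+\gamma a_*)$ give $1-\delta a_1=r\gamma a_2$ and $\delta a_2=r(1+\gamma a_1)$. Together with the symmetric equations, they yield

$$
r^2=\frac{\delta(1-\delta a_1)}{\gamma(1+\gamma a_1)},\qquad
s^2=\frac{\gamma(1-\gamma b_1)}{\delta(1+\delta b_1)}.
$$

Since $a_1+b_1>0$, it follows that $rs<1$. Now (9) gives $\chi=(1+rs)/(1-rs)$, so $rs=\rho$. ∎

### A Gram matrix observation

Let $G(x,u)$ denote the $2\times2$ Gram matrix of two vectors. Complex numbers are regarded as vectors in $\mathbb R^2$. The inequalities (3) are linear in $G(x,u)$. Any positive definite matrix satisfying the inequalities of $\mathcal A$ is a positive multiple of $G(1,a)$ for some $a\in\Omega_A$.

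Let $(x,u)$ be an increment of $A\in\mathcal A$. The preceding statement applies to $G(1,a_*)+tG(x,u)$ for every $t\ge0$. Fix any $\gamma,\delta>0$, change variables to $p=x+\gamma u$ and $q=x-\delta u$, and rescale $t$. We find that for every $t\ge0$ there is $a_t\in\Omega_A$ such that

$$
G(1,\varphi(a_*))+t\,G(p,q)\ \text{ is a positive multiple of }\ G(1,\varphi(a_t)). \tag{10}
$$

The same holds for $B$, with $\gamma$ and $\delta$ interchanged.

**Lemma 5.** Take the steps $\gamma=\gamma_*$ and $\delta=\delta_*$. Every increment $(x,u)$ of $A\in\mathcal A$ and every increment $(y,v)$ of $B\in\mathcal B$ satisfy

$$
\|x-\delta u\|\le r\|x+\gamma u\|,\qquad \|y-\gamma v\|\le s\|y+\delta v\| .
$$

*Proof.* By (7), (9) and $\psi(b_*)=-is$,

$$
D(a,b_*)=\frac{1+s^2|\varphi(a)|^2}{2s\,|\operatorname{Im}\varphi(a)|}.
$$

Since $G(1,\varphi(a_*))=\operatorname{diag}(1,r^2)$, observation (10) gives

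$$
D(a_t,b_*)=\frac{1+\rho^2+t(\|p\|^2+s^2\|q\|^2)}
{2s\sqrt{(1+t\|p\|^2)(r^2+t\|q\|^2)-t^2\langle p,q\rangle^2}} .
$$

By the choice of $(a_*,b_*)$, this is minimized over $t\ge0$ at $t=0$. Its logarithmic derivative there is therefore nonnegative:

$$
0\le\frac{\|p\|^2+s^2\|q\|^2}{1+\rho^2}-\frac12\Big(\|p\|^2+\frac{\|q\|^2}{r^2}\Big)
=\frac{1-\rho^2}{2(1+\rho^2)}\Big(\|p\|^2-\frac{\|q\|^2}{r^2}\Big).
$$

Hence $\|q\|\le r\|p\|$. The statement for $B$ is symmetric. ∎

### Part (a)

For $u\in Ax$ and $v\in By$,

$$
S_A(x+\gamma u)=x-\delta u,\qquad S_B(y+\delta v)=y-\gamma v .
$$

By Lemma 5, $S_A$ is $r$-Lipschitz and $S_B$ is $s$-Lipschitz. So $S_BS_A$ is a $\rho$-contraction and has a unique fixed point. The fixed-point equations $x-\delta u=y+\delta v$ and $y-\gamma v=x+\gamma u$ are equivalent to $y=x$ and $v=-u$. This proves (a).

### Part (b)

On $\mathbb C$, let $A$ be multiplication by $a$, and let $B$ be multiplication by $b$ or $\bar b$. Then $T$ is multiplication by $m(a,b)$ or $m(a,\bar b)$. So the supremum is at least $\Lambda^k$.

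It remains to show that $T$ is always $\Lambda$-Lipschitz. Take two inputs with difference $p\ne0$. Let $q$ and $p'$ be the differences of their images under $S_A$ and $S_BS_A$.

Suppose first that $q,p'\neq0$. Let $\xi$ be the angle between $p$ and $q$, and $\xi'$ the angle between $q$ and $p'$. Letting $t\to\infty$ in (10) and in its analogue for $B$ gives

$$
\varphi(a_t)\to\zeta=\frac{\|q\|}{\|p\|}e^{-i\xi},\qquad
\psi(b_t)\to\zeta'=\frac{\|p'\|}{\|q\|}e^{-i\xi'} .
$$

Decompose $p$ and $p'$ along $q$ and its orthogonal complement. By Cauchy–Schwarz, the cosine of the angle between $p$ and $p'$ lies between $\cos(\xi+\xi')$ and $\cos(\xi-\xi')$. The quantity $\|(1-\alpha)p+\alpha p'\|^2$ is affine in this cosine. Therefore

$$
\frac{\|(1-\alpha)p+\alpha p'\|}{\|p\|}\le
\max\{|1-\alpha+\alpha\zeta\zeta'|,\ |1-\alpha+\alpha\zeta\overline{\zeta'}|\}\le\Lambda .
$$

If $q=0$ or $p'=0$, the left side equals $|1-\alpha|$. In that case $\varphi(a_t)\to0$ or $\psi(b_t)\to0$, so again $|1-\alpha|\le\Lambda$.

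### Part (c)

Suppose $\Lambda(\gamma,\delta,\alpha)\le\rho$. Then $\alpha\neq0$. Put $m_1=m(a_*,b_*)$ and $m_2=m(a_*,\bar b_*)$. By (8),

$$
1+\rho\ \ge\ |1-m_1|=\chi\,|1-m_2|\ \ge\ \chi(1-\rho)=1+\rho .
$$

Equality throughout forces $m_1=-\rho$ and $m_2=\rho$. So the product and the quotient of $1-m_1$ and $1-m_2$ are positive. By (8), both

$$
\frac{(a_*+b_*)(a_*+\bar b_*)}{(1+\gamma a_*)^2}
\qquad\text{and}\qquad
\frac{a_*+b_*}{a_*+\bar b_*}\cdot\frac{1+\delta\bar b_*}{1+\delta b_*}
$$

are positive real numbers.

This determines $\arg(1+\gamma a_*)$ and $\arg(1+\delta b_*)$, which lie in $(0,\pi/2)$. These arguments are strictly increasing in $\gamma$ and $\delta$, so the steps are determined. Then $m_1=-\rho$ determines $\alpha$. Thus at most one triple has $\Lambda\le\rho$, and by (a) and (b) it is $(\gamma_*,\delta_*,1)$.

Finally, $\gamma_*=\delta_*$ exactly when $c=0$, that is, when $|a_*|=|b_*|$. ∎

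## 4. Proof of Theorem 2

Throughout this section, $\gamma=\gamma_*$ and $\delta=\delta_*$. Put $p^*=x^*+\gamma u^*$ and $q^*=x^*-\delta u^*$.

### 4.1 Upper bounds

Running $N$ steps of the optimal iteration gives $\mathcal E_{\gamma_*}\le\rho^N$.

For general $\tau>0$, first compute $x=J_{\tau A}z^0$ and $u=(z^0-x)/\tau$. Monotonicity gives

$$
\|x-x^*\|^2+\tau^2\|u-u^*\|^2\le\|z^0-z_\tau^*\|^2 .
$$

Run the optimal iteration from $p=x+\gamma u$. Its first resolvent value, $J_{\gamma A}p=x$, is already known. The $N$th call to $B$ produces a pair $(y,v)$ with $v\in By$. By Lemma 5 and monotonicity of $B$,

$$
\|y-x^*\|^2+\delta^2\|v+u^*\|^2\le\big(r\rho^{N-1}\|p-p^*\|\big)^2 .
$$

The output $y-\tau v$ therefore achieves $C_\tau=(1+\gamma/\tau)(1+\tau/\delta)/s$.

For $\tau=0$, the problem is symmetric in $A$ and $B$, so we may assume that $A$ is $L$-Lipschitz. Being maximally monotone, it is then single-valued and everywhere defined. Start with the forward call $x=z^0$, $u=Az^0$, continue as above, and output $y$. This gives $C_0=(1+\gamma L)/s$.

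### 4.2 The hard instances

We prove the lower bound when $N_A=N$, for the target $z^*=x^*+\tau u^*$ with any real $\tau$. The case $N_B=N$ follows by interchanging the operators, which changes the sign of $\tau$. Take $z^0=0$ and put $M=N_A+N_B$.

The construction builds on Nesterov's chain [13], on its division between two functions [1, 18], and on random rotations [18]. The new ingredient is to build the chain in the coordinates of Lemma 5, so that the solution decays at exactly the rate $\rho$.

Let $d$ be even and fix a unit vector $e_0\in\mathbb R^d$. For $X\in\{A,B\}$, let

$$
U_X=O_X\begin{pmatrix}0&\epsilon_XI\\ I&0\end{pmatrix}O_X^{\mathsf T},
$$

where $O_A,O_B$ are independent Haar orthogonal matrices, independent of the algorithm's seed. Each $U_X$ is orthogonal, has trace zero, and satisfies $U_X^2=\epsilon_XI$. For now take $\epsilon_A=\epsilon_B=-1$. Define

$$
\begin{aligned}
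\operatorname{gph}A&=\{(x,u):\ x-\delta u=rU_A(x+\gamma u+e_0)\},\\
\operatorname{gph}B&=\{(y,v):\ y-\gamma v=sU_B(y+\delta v)\}.
\end{aligned} \tag{11}
$$

**Membership in the classes.** The operator $A$ is affine, with linear part $(\delta I+\gamma rU_A)^{-1}(I-rU_A)$. The identity $\varphi(a_*)=-ir$ says that $a_*=(1+ir)/(\delta-i\gamma r)$. Since $U_A^2=-I$, we may substitute $-U_A$ for $i$. The linear part is therefore

$$
(\operatorname{Re}a_*)I-(\operatorname{Im}a_*)U_A .
$$

As $U_A$ is orthogonal and skew, every increment of $A$ has $G(x,u)=\|x\|^2G(1,a_*)$. A continuous monotone map is maximally monotone, so $A\in\mathcal A$. In the same way, $B\in\mathcal B$.

The remaining arguments, through Section 4.4, hold for either sign of $\epsilon_A$ and $\epsilon_B$, provided (11) defines operators in the classes.

**The solution.** Put $X_k=A$ for odd $k$ and $X_k=B$ for even $k$. Define unit vectors $e_k=U_{X_k}e_{k-1}$ for $k\ge1$. By (11), $q^*=rU_A(p^*+e_0)$ and $p^*=sU_Bq^*$. Hence

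$$
q^*=r\sum_{j\ge0}\rho^je_{2j+1},\qquad p^*=\rho\sum_{j\ge0}\rho^je_{2j+2}.
$$

Since $z^*=\big((\delta+\tau)p^*+(\gamma-\tau)q^*\big)/(\gamma+\delta)$, we obtain

$$
z^*=\sum_{k\ge1}g_ke_k,\qquad g_{k+2}=\rho g_k,\qquad (g_1,g_2)\ne(0,0). \tag{12}
$$

The coefficients $g_k$ are deterministic and do not depend on $d$.

**Locality.** Suppose a subspace $V$ is $U_A$-invariant and contains $e_0$ and $y$. Then the answer to any call to $A$ at $y$ is determined by $V$ and $U_A|_V$.

Indeed, the orthogonal projector $P_V$ commutes with $U_A$. So $(x,u)\in\operatorname{gph}A$ implies $(P_Vx,P_Vu)\in\operatorname{gph}A$. Resolvent values and least-norm elements are unique, so they lie in $V$ and can be computed from (11) restricted to $V$. The same holds for $B$, without the condition $e_0\in V$.

### 4.3 Revealing the matrices

Fix an integer $\ell\ge1$ and put

$$
K=2N+2\ell,\qquad n_0=2(M+K),\qquad \omega=\sqrt{8n_0/d},
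$$

where $d\ge2n_0$.

We maintain subspaces $V_A,V_B$, both initially $\{0\}$. To *expose $X$ at $y$* means to record $U_Xy$ and to add $y$ and $U_Xy$ to $V_X$. The *history* consists of the seed and all exposures so far. Since $U_X^2=\pm I$, the space $V_X$ is always $U_X$-invariant, and the history determines $U_X|_{V_X}$.

We simulate the algorithm in phases $k=0,1,\dots,K$:

1. If $k\ge1$, first expose $X_k$ at $e_{k-1}$. This reveals $e_k$.
2. Then, for as long as the algorithm's next call is to $X_k$, expose $X_k$ at the query point and answer the call.

By locality, the history determines every answer. There are at most $N$ calls to $A$, so the algorithm has produced its output by the end of phase $2N$. There are at most $M+K$ exposures, so $\dim V_X\le n_0$ throughout.

The next lemma is a conditional invariance property of the kind used in matrix–vector query lower bounds, for example in [3].

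**Lemma 6.** Conditionally on the history, $U_A$ and $U_B$ are independent. The conditional law of $U_X$ is invariant under conjugation by every orthogonal map that fixes $V_X$ pointwise.

*Proof.* We use induction on the number of exposures. The claim holds initially. Condition on the current history, which determines the next exposure $(X,y)$, and write $U=U_X$. Observing $Uy$ preserves independence and does not change the law of the other matrix.

Let $\mathcal G$ be the group of orthogonal maps that fix $V_X$ pointwise and fix $y$. Let $\mathcal G_v$ be its subgroup that also fixes $v$. Given $U$, let $O'$ be Haar distributed on $\mathcal G_{Uy}$. We claim that $O'UO'^{\mathsf T}$ has the same law as $U$.

By the induction hypothesis, we may realize $U$ as $O\tilde UO^{\mathsf T}$, where $\tilde U$ has the law of $U$ and $O$ is an independent Haar element of $\mathcal G$. Given $(\tilde U,O)$, take $O''$ Haar on $\mathcal G_{\tilde Uy}$. Since $Uy=O\tilde Uy$, we may realize $O'$ as $OO''O^{\mathsf T}$. Then

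$$
O'UO'^{\mathsf T}=(OO'')\,\tilde U\,(OO'')^{\mathsf T}.
$$

Here $OO''$ is Haar on $\mathcal G$ and independent of $\tilde U$. This proves the claim.

Also $O'UO'^{\mathsf T}y=Uy$. So, for almost every $v$, the conditional law of $U$ given $Uy=v$ equals its own average over $\mathcal G_v$. It is therefore $\mathcal G_v$-invariant, which completes the induction. ∎

The number of exposures is bounded, and the history determines when each phase begins. So Lemma 6 also holds at the start of each phase.

**Lemma 7.** Suppose the history determines a vector $f\perp V_X$ with $\|f\|\le1$ and a subspace $W$ with $\dim W\le n_0$. Then, conditionally on the history, $\mathbb E\|P_WU_Xf\|\le\omega$.

*Proof.* We may assume $\|f\|=1$. Let $n=\dim V_X^\perp$, so that $n\ge d/2\ge n_0$. Let $U$ be the restriction of $U_X$ to $V_X^\perp$, and let $S$ be its symmetric part. Then $\operatorname{tr}S^2\le n$. Since $\operatorname{tr}U_X=0$, we also have $|\operatorname{tr}S|\le n_0$.

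By Lemma 6, we may replace $f$ by an independent uniform unit vector in $V_X^\perp$ when computing $\mathbb E\langle Uf,f\rangle^2$. The fourth moments of the sphere give

$$
\mathbb E\langle Uf,f\rangle^2=\frac{\mathbb E[(\operatorname{tr}S)^2+2\operatorname{tr}S^2]}{n(n+2)}\le\frac{n_0^2+2n}{n^2}\le\frac{2n_0}n .
$$

By invariance, $\mathbb E\langle Uf,v\rangle^2$ has the same value for all unit vectors $v\in V_X^\perp$ orthogonal to $f$. That value is at most $1/(n-1)\le2/n$.

The space $W$ lies in the span of $V_X$, the vector $f$, and at most $n_0$ orthonormal vectors $v$ of this kind. Since $Uf\perp V_X$, we get $\mathbb E\|P_WUf\|^2\le4n_0/n\le\omega^2$. ∎

Let $\mathcal H_k$ be the history just before phase $k$, and put $\nu=K\omega$.

**Lemma 8.** Let $1\le k\le K$. If $\mathcal H_k$ determines a subspace $W$ with $\dim W\le n_0$, then $\mathbb E\|P_We_k\|\le\nu$.

*Proof.* Let $V_k$ be the space $V_{X_k}$ just before phase $k$, and put $\eta_k=\mathbb E\|P_{V_k}e_{k-1}\|$. The vector $e_{k-1}$ is determined by $\mathcal H_k$. Split it into its components in $V_k$ and $V_k^\perp$, and apply Lemma 7 to the second component. This gives

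$$
\mathbb E\|P_We_k\|\le\eta_k+\omega .
$$

Phase $k$ does not change the other operator's subspace. So $V_{k+1}$ is determined by $\mathcal H_k$, and taking $W=V_{k+1}$ gives $\eta_{k+1}\le\eta_k+\omega$. Finally $\eta_1=0$, because phase $0$ does not expose $A$. Hence $\eta_k+\omega\le k\omega\le\nu$. ∎

### 4.4 The error estimate

Put

$$
\Gamma=\sum_{k\ge1}|g_k|,\qquad \sigma^2=\sum_{k=1}^{2\ell}g_k^2,\qquad
h_j=\sum_{k=1}^{2\ell}g_ke_{2j+k}\quad(j\in\{0,N\}).
$$

Lemma 8 gives $\mathbb E|\langle e_i,e_k\rangle|\le\nu$ for $i<k\le K$. Therefore $\mathbb E\big|\|h_j\|^2-\sigma^2\big|\le\Gamma^2\nu$. By the inequality $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ and Jensen's inequality,

$$
\mathbb E\big|\|h_j\|-\sigma\big|\le\Gamma\sqrt\nu . \tag{13}
$$

By (12), $\|z^*-h_0\|\le\Gamma\rho^\ell$. Hence

$$
\mathbb E\|z^*\|\le\sigma+\Gamma(\sqrt\nu+\rho^\ell). \tag{14}
$$

Now let $y=\hat z-\sum_{k\le2N}g_ke_k$ and $W=\operatorname{span}\{y\}$. Both are determined by $\mathcal H_{2N+1}$, so Lemma 8 gives $\mathbb E\|P_Wh_N\|\le\Gamma\nu$. By (12),

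$$
\|\hat z-z^*\|\ge\|y-\rho^Nh_N\|-\Gamma\rho^{N+\ell}
\ge\rho^N\big(\|h_N\|-\|P_Wh_N\|-\Gamma\rho^\ell\big).
$$

The second inequality follows by projecting onto $W^\perp$. Taking expectations and using (13),

$$
\mathbb E\|\hat z-z^*\|\ge\rho^N\big(\sigma-\Gamma(\sqrt\nu+\nu+\rho^\ell)\big). \tag{15}
$$

Suppose the algorithm satisfies (6). Averaging (6) over the random instance and using (14) and (15) gives

$$
C\ \ge\ \rho^N\,\frac{\sigma-\Gamma(\sqrt\nu+\nu+\rho^\ell)}{\sigma+\Gamma(\sqrt\nu+\rho^\ell)} .
$$

Let $d\to\infty$, so that $\nu\to0$, and then let $\ell\to\infty$. Since $\sigma^2\ge g_1^2+g_2^2>0$, we conclude that $C\ge\rho^N$.

The same estimate shows that, for fixed classes, $\tau$ and $\varepsilon>0$, dimension $d=O(N^2M)$ already forces $C\ge(1-\varepsilon)\rho^N$.

### 4.5 Subdifferentials

The upper bounds pass to subclasses, so only the lower bound needs proof. Let $\mathcal A=\mathcal D(\mu_A,L_A)$. Its region is the upper part of the closed disc $\Delta$ with diameter $[\mu_A,L_A]$. If $L_A=\infty$, then $\Delta$ is a half-plane together with $\infty$.

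The pole of $\varphi$ lies outside $\Delta$, so $\varphi(\Delta)$ is a closed disc. By Lemma 5, conjugation symmetry and continuity, this disc lies in $\{|\zeta|\le r\}$. It contains the antipodal points $\pm ir$, so it equals $\{|\zeta|\le r\}$. Since $\varphi$ is decreasing on $[0,\infty]$,

$$
\varphi(\mu_A)=r,\qquad \varphi(L_A)=-r. \tag{16}
$$

Now take $\epsilon_A=+1$, so that $U_A$ is symmetric. By (16), equation (11) reads $u=\mu_Ax+\text{const}$ on the $+1$ eigenspace of $U_A$. On the $-1$ eigenspace it reads $u=L_Ax+\text{const}$ if $L_A<\infty$, and $x=\text{const}$ if $L_A=\infty$. Thus $A\in\mathcal F(\mu_A,L_A)$.

The same change can be made for $B$. The rest of the proof applies unchanged, which completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

We minimize the function $D$ in (7).

**Step 1: reduction to two boundary arcs.** Write $a=r_Ae^{i\theta_A}$ and $b=r_Be^{i\theta_B}$, with angles in $(0,\pi/2]$. The constraints are $r_X\le L_X$ and $\cos\theta_X\ge c_X(r_X)$, where $c_X(t)=\max\{\mu_X/t,\ \beta_Xt\}$. Also

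$$
D=\frac{\cosh\log(r_A/r_B)+\cos\theta_A\cos\theta_B}{\sin\theta_A\sin\theta_B}.
$$

This is increasing in each cosine, so we may take $\cos\theta_X=c_X(r_X)$.

Within $(0,L_X]$, the function $c_X$ does not increase as its argument moves towards $\sqrt{t_X}$. Project both moduli onto the interval $[\sqrt{t_B},\sqrt{t_A}]$. They remain positive and finite, because the standing assumption gives $t_A>0$ and $t_B<\infty$. Each $r_X$ moves towards $\sqrt{t_X}$, and $|\log(r_A/r_B)|$ does not increase. Hence $D$ does not increase.

It therefore suffices to minimize over the feasible points

$$
a=\mu_A+iy,\qquad 0<y\le h:=\sqrt{t_A-\mu_A^2},
$$

$$
t_B\le|b|^2\le L_B^2,\qquad \operatorname{Re}b=\max\{\mu_B,\beta_B|b|^2\},\qquad \operatorname{Im}b>0 .
$$

**Step 2: the best $a$ for a given $b$.** We have

$$
D=\frac{y^2+|b+\mu_A|^2}{2y\operatorname{Im}b},
$$

which is minimized at $y=\min\{h,|b+\mu_A|\}$. This is the stated formula for $a_*$. If $t_B=L_B^2$, then $b$ is already determined and the proof is complete.

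**Step 3: the best $b$.** Suppose $t_B<L_B^2$, and write $\mu=\mu_A$ and $\beta=\beta_B>0$. Now $\operatorname{Re}b=\beta|b|^2$, so $1/b=\beta-iv$ with $v>0$. The constraint on $|b|^2=1/(\beta^2+v^2)$ restricts $v$ to an interval. In these variables,

$$
D=\frac{(1+\mu\beta)^2+\beta^2y^2+\mu^2v^2+y^2v^2}{2yv}.
$$

This is convex in $(\log y,\log v)$. So $F(v)=\min_{0<y\le h}D$ is convex in $\log v$.

Suppose $\mu>0$, and first ignore the constraint on $v$. For fixed $y$, the best $v$ and the resulting value satisfy

$$
v^2=\frac{(1+\mu\beta)^2+\beta^2y^2}{\mu^2+y^2},\qquad
D^2=\frac{\big((1+\mu\beta)^2+\beta^2y^2\big)(\mu^2+y^2)}{y^2}. \tag{17}
$$

The last expression is minimized at $y^2=\min\{h^2,\ \mu^2+\mu/\beta\}$, that is, at $\mu^2+y^2=t_0$. So the unconstrained minimizer of $F$ has

$$
|b|^2=\frac{t_0}{1+2\mu\beta+2\beta^2t_0}.
$$

By convexity, the constrained minimizer is obtained by projecting this value onto $[t_B,L_B^2]$. The result is $w$.

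If $\mu=0$, then $F\ge1$, and taking $y=1/v$ shows that $F(v)\to1$ as $v\to\infty$. By convexity, $F$ is nonincreasing. Its constrained minimum is therefore at $|b|^2=t_B$, which is positive because $\mu_B>0$. This again equals $w$, since $t_0=0$. ∎

## 6. Special cases

**Giselsson's Theorem 6.5.** Theorem 3 gives the extremal points $\mu+i\sqrt{L^2-\mu^2}$ and $iL$. Hence $\gamma_*=\delta_*=1/L$ and $\rho=\sqrt{(\kappa-1)/(\kappa+1)}$. Labelling the Lipschitz operator $A$, we have $s=1$ and $C_0=2$. For the distance to the solution itself, Theorem 2 therefore gives

$$
\Big(\frac{\kappa-1}{\kappa+1}\Big)^{N/2}\le\mathcal E_0(N_A,N_B)\le2\Big(\frac{\kappa-1}{\kappa+1}\Big)^{N/2}.
$$

**Giselsson's Theorem 7.4.** The extremal points are $\mu+i\sqrt{\mu(L-\mu)}$ and $i\sqrt{\mu L}$. Hence $\gamma_*=\delta_*=1/\sqrt{\mu L}$ and $D_*^2=\kappa/(\kappa-1)$. This gives the second row of the table.

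**Two convex functions.** Take the classes $\mathcal D(\mu_A,L_A)$ and $\mathcal D(\mu_B,L_B)$. Apply (8) at the four points of $\{\mu_A,L_A\}\times\{\mu_B,L_B\}$, passing to the limit if an endpoint is infinite. Using (16) and its analogue for $\psi$, we obtain

$$
\chi^2=\Big(\frac{1+\rho}{1-\rho}\Big)^2=\frac{(1+\mu_A/L_B)(1+\mu_B/L_A)}{(\mu_A+\mu_B)(1/L_A+1/L_B)} .
$$

This $\rho$ is the rate of [4, Theorem 3.4]. By Theorem 2, no method using gradients and proximal maps of the two functions has a better rate.

**Giselsson's Theorem 5.6.** The classes are $\mathcal D(\mu,\infty)$ and $\mathcal D(0,L)$, so the last formula gives $\chi=\sqrt{1+\kappa}$. By (16), $r=\delta_*/\gamma_*$ and $s=1$. Thus $\delta_*/\gamma_*=\rho<1$, and classical DRS is not optimal.

**The setting of [5].** Let $\mu_A=\mu$, $\mu_B=0$, $\beta_B>0$ and $L_X=1/\beta_X$, with $\mu\beta_A<1$. Then $t_B=0$ and $t_0=\mu/\hat\beta$, and the constraint on $v$ in Step 3 is inactive. Formula (17) gives

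$$
D_*^2=\frac{1+2\mu\beta_B+\mu\beta_B^2/\hat\beta}{1-\mu\hat\beta}=1+\frac{e^2}{g^2}.
$$

So $\rho$ equals (2), and that rate is optimal among all algorithms.

**The setting of [12].** Let $A$ be $\mu$-strongly monotone, and let $B$ be monotone and $L$-Lipschitz. Theorem 3 gives $a_*=\mu+i\sqrt{L^2+\mu^2}$ and $b_*=iL$. Hence

$$
\rho=\frac{\kappa}{1+\sqrt{1+\kappa^2}},\qquad
\gamma_*=\frac1{\sqrt{L^2+\mu^2}-\mu},\qquad
\delta_*=\frac1{\sqrt{L^2+\mu^2}+\mu}.
$$

The steps differ. By Theorem 1(c), this rate is strictly better than that of every tuning of classical DRS, for every $\kappa>0$.

The gap is large for small $\kappa$. For $\gamma=\delta$, the limits of $1-m(a,b)$ at $(a,b)=(\infty,0)$, $(\mu,0)$ and $(\infty,L)$ are

$$
2\alpha,\qquad \frac{2\alpha\gamma\mu}{1+\gamma\mu},\qquad \frac{2\alpha}{1+\gamma L}.
$$

If $\Lambda<1$, all three lie in $[1-\Lambda,1+\Lambda]$, and the first is at least $1+\sqrt\kappa$ times the smaller of the other two. Hence every classical DRS has $\Lambda\ge\sqrt\kappa/(2+\sqrt\kappa)$, whereas $\rho\le\kappa/2$.
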